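\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of rank one stability in quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that, given a quadratic extension $L/K$ of number fields, infinitely many elliptic curves over $K$ have rank $1$ over both $K$ and $L$. We give a much shorter proof. We keep his family of curves and his use of Kai's theorem for three linear forms, but we impose different local conditions, under which a curve and its quadratic twist can be treated together. The descent then needs only one set of auxiliary primes, and it uses neither Tate's algorithm nor Cassels' formula for the ratio of Selmer groups.
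\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. By the Mordell--Weil theorem the group $E(K)$ has finite rank, and this rank is expected to be $0$ or $1$ for most $E$. Mazur and Rubin \cite{MR} showed that rank $0$ occurs over every $K$. The case of rank $1$ was settled in 2025 by Zywina \cite{Zyw25} and, independently, by Koymans and Pagano \cite{KP25}.

\begin{thm}[Zywina, Koymans--Pagano] \label{T:cor}
Over every number field, infinitely many isomorphism classes of elliptic curves have rank $1$.
\end{thm}

Zywina deduced this from a stronger theorem on rank stability. Our purpose is to give a simple proof of that theorem.

\begin{thm}[Zywina] \label{T:main}
Let $L/K$ be a quadratic extension of number fields. Then there are infinitely many elliptic curves $E$ over $K$, with pairwise distinct $j$-invariants, such that $\rank E(K)=\rank E(L)=1$.
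\end{thm}

Results of this kind imply that Hilbert's tenth problem is undecidable over the ring of integers of every number field. For that application, Koymans and Pagano \cite{KP24} had constructed elliptic curves with $\rank E(K)=\rank E(K(i))>0$ when $K$ has at least $32$ real places. Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS} had constructed, for every quadratic extension $L/K$, an abelian variety with the same positive rank over $K$ and $L$. Zywina \cite{Zyw26} has since extended Theorem~\ref{T:cor} to all ranks up to $4$.

All of these constructions of positive rank combine a descent with Kai's theorem \cite{Kai} on prime values of linear forms. So does ours, and we need exactly the same case of Kai's theorem as \cite{Zyw25}; it is stated as Theorem~\ref{T:Kai}. Everything else is proved here from textbook facts.

\subsection{The curves}

For $t\in K-\{0,1\}$ and $d\in K^\times$, consider the elliptic curve
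\begin{equation} \label{E:curve}
E_d\colon\quad -dt\,y^2=x\big((x-1)^2-t\big).
\end{equation}
It is the quadratic twist of $E_1$ by $d$, and its $j$-invariant is
\begin{equation} \label{E:j}
j=\frac{64(1+3t)^3}{t(1-t)^2}.
\end{equation}
Every $E_d$ has the point $(0,0)$ of order $2$, and $E_1$ also has the point $(1,1)$. This is Zywina's family in different coordinates: for $t=(m+n)/(2m)$, the curve $E_1$ is isomorphic to his curve $y^2=x^3+4m(m+n)x^2+2m(m+n)^2(m-n)x$.

\subsection{Technical result} \label{SS:technical}

Fix a nonsquare $D\in K$ and a finite place $v_*$ at which $D$ is not a square. Let $S$ be any finite set of places that contains $v_*$ and the infinite places, and is large enough that the ring $\OO_{K,S}$ of $S$-integers is a PID in which $2$ and $D$ are units.

Extend $D$ to a basis $D,u_1,\ldots,u_k$ of the $\FF_2$-vector space $\OO_{K,S}^\times/(\OO_{K,S}^\times)^2$. Dirichlet's unit theorem gives $|S|=k+1$. Applying the Chebotarev density theorem to $K(\sqrt{D},\sqrt{u_1},\ldots,\sqrt{u_k})$, choose a set $T=\{v_0,v_1,\ldots,v_k\}$ of $k+1$ places outside $S$ such that
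\begin{equation} \label{E:T}
\text{$D$ is a square at every $v_i$, and $u_l$ is a square at $v_i$ if and only if $l\neq i$.}
\end{equation}
Write $(\,\cdot\,,\cdot\,)_v$ for the quadratic Hilbert symbol at $v$, and identify each finite place with its normalized valuation.

\begin{thm} \label{T:true}
Suppose that $a\in K^\times$ and $t\in K-\{0,1\}$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The elements $a$, $at$ and $a(1-t)$ generate three distinct prime ideals of $\OO_{K,S\cup T}$.
\item[(b)] At each finite place $v\in S$:
\begin{itemize}
\item $v(1-t)>v(64)$,
\item $(2d,1-t)_v=-1$ for each $d\in\{1,D\}$ such that $2d$ is not a square at $v$,
\item $(a,D)_v=-1$ if and only if $v=v_*$.
\end{itemize}
\item[(c)] At each $v\in T$, we have $v(t)>0$, $-t$ is a square, and $a$ is a nonsquare unit.
\item[(d)] At each real place, $a>0$ and $t>1$.
\end{enumerate}
Then $E_1(K)$ has rank $1$ and $E_D(K)$ has rank $0$.
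\end{thm}

The simplification comes from (b). In \cite{Zyw25}, the local images of the descent maps at the initial primes, which include those dividing $2D$, are left undetermined and may differ for $d=1$ and $d=D$. Three further sets of primes are then constructed to balance the two Selmer groups and cut them down. This involves ray class groups and nine cases of a local computation by Tate's algorithm, and the dual Selmer groups are reached through a formula of Cassels. Condition (b) instead puts $t$ near the singular value $1$, in such a way that the descent map of the curve $2$-isogenous to $E_d$ is locally \emph{trivial} on $S$ for both values of $d$. This is possible at every finite place, because a group is never the union of two proper subgroups. There is then nothing to balance, and the one set $T$ controls all four descent maps through Lemma~\ref{L:squares}.

Besides the family and the overall strategy, we keep two devices from \cite{Zyw25}. One is the place $v_0$, where every $S$-unit is a square but $a$ is not. The other is to make the prime dividing $at$ inert in $K(\sqrt{D})$, which is what separates the two ranks. The use of Chebotarev's theorem to cut down a descent goes back at least to \cite{MR}.

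\subsection{Notation}

The completion of $K$ at a place $v$ is $K_v$, and ``a square at $v$'' means a square in $K_v$. For finite $v$, we write $\OO_v$ for the valuation ring and put $v(0)=+\infty$. By Hensel's lemma,
\begin{equation} \label{E:Hensel}
\text{every $x\in K_v$ with $v(x-1)>v(4)$ is a nonzero square.}
\end{equation}
A place $v$ is \emph{odd} if it is finite and $v(2)=0$. We use the same letter for an element of $K^\times$ and its class in $K^\times/(K^\times)^2$, and angle brackets denote the subgroup of $K^\times/(K^\times)^2$ generated by the listed classes.

We need the following facts on the Hilbert symbol, cf.~\cite[V \S3 and VI \S8]{Neu}. It is a nondegenerate symmetric bilinear pairing on $K_v^\times/(K_v^\times)^2$, and $(z,s)_v=1$ exactly when $z$ is a norm from $K_v(\sqrt{s})$. Hilbert reciprocity says that $\prod_v(z,s)_v=1$ for $z,s\in K^\times$. If $v$ is an odd place and $v(z)$ is even, then
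\begin{equation} \label{E:tame}
(z,s)_v=1 \iff \text{$v(s)$ is even or $z$ is a square at $v$.}
\end{equation}

\section{$2$-descent background}

\subsection{Descent by a $2$-isogeny}

Take $e\in K^\times$ and $s\in K$ such that neither $s$ nor $1-s$ is a square in $K$. Let $C_{e,s}$ be the elliptic curve
\[
e\,y^2=x\big((x-1)^2-s\big).
\]
Let $G(e,s)\subseteq K^\times/(K^\times)^2$ consist of $1$ and the classes of $(x-1)^2-s$, where $(x,y)$ runs over the affine $K$-points of $C_{e,s}$. The classical descent by a $2$-isogeny takes the following form.

\begin{lemma} \label{L:rank}
The set $G(e,s)$ is a group that contains $1-s$. If $r$ is the rank of $C_{e,s}(K)$, then
\[
2^{r+2}=|G(e,s)|\cdot|G(-2e,1-s)|.
\]
\end{lemma}
\begin{proof}
Put $C:=C_{e,s}$ and $C':=C_{-2e,1-s}$. In the coordinates $(X,Y)=(ex,e^2y)$, the curve $C$ is $Y^2=X^3+\alpha X^2+\beta X$ with $\alpha=-2e$ and $\beta=e^2(1-s)$. In the same way, $C'$ is $Y^2=X^3-2\alpha X^2+(\alpha^2-4\beta)X$. We recall the standard facts on such a pair \cite[III.4.5 and X.4.9]{Sil}. There are dual $2$-isogenies $\phi\colon C\to C'$ and $\hat\phi\colon C'\to C$, each with kernel $\{0,(0,0)\}$. There is a homomorphism $\delta\colon C(K)\to K^\times/(K^\times)^2$ with kernel $\hat\phi(C'(K))$ that sends $(0,0)$ to $\beta$ and every other affine point to $X$. The analogous homomorphism $\delta'$ on $C'(K)$ has kernel $\phi(C(K))$.

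For $x\neq 0$, the equation of $C$ shows that $ex$ and $(x-1)^2-s$ have the same square class. For $x=0$, the class of $(x-1)^2-s=1-s$ is that of $\beta$. So $G(e,s)$ is the image of $\delta$ and contains $1-s$. Likewise, $G(-2e,1-s)$ is the image of $\delta'$ and $\delta'((0,0))=s\neq 1$. Since $s$ is not a square, $C(K)[2]$ has order $2$. Therefore
\begin{align*}
2^{r+1}=[C(K):2C(K)]&=[C(K):\hat\phi(C'(K))]\cdot[C'(K):\phi(C(K))+\ker\hat\phi]\\
&=|G(e,s)|\cdot\tfrac12|G(-2e,1-s)|. \qedhere
\end{align*}
\end{proof}

\subsection{Local conditions}

We only need upper bounds for the local images of $G(e,s)$, and these can be read off from the equation. Related computations at odd places appear in \cite[\S3.3]{Zyw26}. It is important for us that (iii) also holds at the places dividing $2$.

\begin{lemma} \label{L:local}
Let $z\in G(e,s)$ and let $v$ be a place of $K$.
\begin{enumerate}
\item[(i)] We have $(z,s)_v=1$.
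\item[(ii)] If $v$ is finite and $v(e)=v(1-s)=0$, then $v(z)$ is even.
\item[(iii)] If $v$ is finite and $v(s)>v(64)$, then $z$ or $ez$ is a square at $v$.
\item[(iv)] If $v$ is an odd place, $v(s)=1$ and $v(z)$ is odd, then $-es$ is a square at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove for $z=1$, so we may assume that $z=(x-1)^2-s$ and $xz=ey^2$ with $x,y\in K$. Then $z$ is a norm from $K(\sqrt{s})$, which gives (i).

For (ii), write $z=x^2-2x+(1-s)$. This shows that $v(z)=0$ if $v(x)>0$, and that $v(z)=2v(x)$ if $v(x)<0$. If $v(x)=0$, then $v(z)=2v(y)$.

For (iii), suppose first that $v(x-1)>v(4)$. Then $x$ is a nonzero square at $v$ by \eqref{E:Hensel}, and hence so is $ez=(ey)^2/x$. Otherwise $v(s/(x-1)^2)>v(64)-2v(4)=v(4)$, and $z/(x-1)^2=1-s/(x-1)^2$ is a square at $v$ by \eqref{E:Hensel}.

In (iv) we have $v(x-1)\geq 1$, since otherwise $v(z)=2v(x-1)$ would be even. By \eqref{E:Hensel}, both $ez=(ey)^2/x$ and $-z/s=1-(x-1)^2/s$ are squares at $v$. Their quotient is $-es$.
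\end{proof}

\subsection{A criterion for squares}

The next lemma is a simple instance of global duality. We prove it directly from Hilbert reciprocity.

\begin{lemma} \label{L:squares}
Let $A$ and $B$ be disjoint finite sets of places of $K$ with $|A|=|B|$. Assume that all places outside $A$ are odd, that $\OO_{K,A}$ is a PID, and that every element of $\OO_{K,A}^\times$ that is a square at all places of $B$ is a square in $K$.

Let $z\in K^\times$ have even valuation at all places outside $A\cup B$. If $z$ is a square at all places of $A$, or at all places of $B$, then $z$ is a square in $K$.
\end{lemma}
\begin{proof}
Suppose that $z$ is a square at all places of $B$. Then it has even valuation at all places outside $A$. Since $\OO_{K,A}$ is a PID, $z$ is a square times an element of $\OO_{K,A}^\times$, and this unit is a square by assumption.

Now suppose that $z$ is a square at all places of $A$. The natural map
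\[
\OO_{K,A}^\times/(\OO_{K,A}^\times)^2\to\prod_{v\in B}\OO_v^\times/(\OO_v^\times)^2
\]
is an injection between groups of orders $2^{|A|}$ and $2^{|B|}$, so it is surjective. Take any place $w\notin A\cup B$ and let $\pi$ generate the corresponding prime ideal of $\OO_{K,A}$. By surjectivity, we can multiply $\pi$ by a unit so that it is a square at all places of $B$. Then $(z,\pi)_v=1$ for all $v\neq w$: on $A$ because $z$ is a square, on $B$ because $\pi$ is a square, and elsewhere by \eqref{E:tame}. Reciprocity gives $(z,\pi)_w=1$, so $z$ is a square at $w$ by \eqref{E:tame}. As this holds for all but finitely many $w$, the Chebotarev density theorem shows that $z$ is a square in $K$.
\end{proof}

\section{Proof of Theorem~\ref{T:true}} \label{S:main proof}

\subsection{The sets of places $A$ and $B$}

Let $w_1,w_2,w_3\notin S\cup T$ be the places corresponding to the prime ideals generated by $a$, $at$ and $a(1-t)$, respectively. By (a), the elements $a$, $t$ and $1-t$ have the valuations
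\begin{equation} \label{E:table}
\begin{array}{c|rrr}
 & w_1 & w_2 & w_3\\ \hline
a & 1 & 0 & 0\\
t & -1 & 1 & 0\\
1-t & -1 & 0 & 1
\end{array}
\end{equation}
and are units at all other places outside $S\cup T$. Define
\[
A:=S\cup\{w_1\}\quad\text{and}\quad B:=T\cup\{w_2\}.
\]

\begin{lemma} \label{L:AB}
The element $D$ is not a square at $w_2$, and the sets $A$ and $B$ satisfy the assumptions of Lemma~\ref{L:squares}.
\end{lemma}
\begin{proof}
Consider the symbols $(at,D)_v$. At a finite place $v\in S$, the element $t$ is a square by (b) and \eqref{E:Hensel}. So there $(at,D)_v=(a,D)_v$, which is $-1$ exactly when $v=v_*$. The symbol is $1$ at the infinite places by (d), on $T$ by \eqref{E:T}, and at all remaining places other than $w_2$ by \eqref{E:tame}. Reciprocity gives $(at,D)_{w_2}=-1$, so $D$ is not a square at $w_2$.

The sets $A$ and $B$ are disjoint and both have $k+2$ elements. Since $A\supseteq S$, all places outside $A$ are odd and $\OO_{K,A}$ is a PID. By (c) and \eqref{E:table}, the group $\OO_{K,A}^\times$ is generated by $a$ and $\OO_{K,S}^\times$. Up to squares, each of its elements therefore has the form
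\[
u=a^{e_0}u_1^{e_1}\cdots u_k^{e_k}D^{f}\quad\text{with } e_0,\ldots,e_k,f\in\{0,1\}.
\]
Suppose that $u$ is a square at all places of $B$. By \eqref{E:T} and (c), the place $v_0$ gives $e_0=0$. The places $v_1,\ldots,v_k$ then give $e_1=\cdots=e_k=0$, and finally $w_2$ gives $f=0$.
\end{proof}

\subsection{The $2$-descent}

By \eqref{E:table}, neither $t$ nor $1-t$ is a square in $K$. For $d\in\{1,D\}$ we have $E_d=C_{-dt,t}$, and the two groups in Lemma~\ref{L:rank} are
\[
G_d:=G(-dt,t)\quad\text{and}\quad G_d':=G(2dt,1-t).
\]

\begin{lemma} \label{L:first}
For $d\in\{1,D\}$, we have $G_d'=\langle t\rangle$.
\end{lemma}
\begin{proof}
We have $t\in G_d'$ by Lemma~\ref{L:rank}. Take any $z\in G'_d$. After multiplying by $t$ if necessary, we may assume that $w_1(z)$ is even, and we must show that $z$ is a square. By Lemma~\ref{L:local}(ii), $z$ has even valuation outside $A\cup B$. So by Lemma~\ref{L:squares}, it is enough to show that $z$ is a square at each $v\in A$. Lemma~\ref{L:local}(i) gives
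\begin{equation} \label{E:norm}
(z,1-t)_v=1.
\end{equation}
Since $w_1(1-t)$ is odd, \eqref{E:tame} shows that $z$ is a square at $w_1$. At a real place we have $1-t<0$, so \eqref{E:norm} gives $z>0$. There is nothing to check at a complex place.

Finally, let $v\in S$ be finite. Since $v(1-t)>v(64)$ and $t$ is a square at $v$, Lemma~\ref{L:local}(iii) shows that $z$ or $2dz$ is a square at $v$. If $z$ were not a square at $v$, then $2d$ would lie in the same nontrivial square class. By (b) we would have $(z,1-t)_v=(2d,1-t)_v=-1$, contradicting \eqref{E:norm}.
\end{proof}

\begin{lemma} \label{L:second}
We have $G_1=\langle -t,1-t\rangle$ and $G_D=\langle 1-t\rangle$.
\end{lemma}
\begin{proof}
Let $H$ be the group of classes $z\in K^\times/(K^\times)^2$ such that
\begin{itemize}
\item $(z,t)_{w_2}=1$,
\item $z$ has even valuation outside $A\cup B\cup\{w_3\}$,
\item $z$ is a square at all places of $T$.
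\end{itemize}
Parts (i), (ii) and (iii) of Lemma~\ref{L:local}, in that order, show that $G_d\subseteq H$ for $d\in\{1,D\}$. For the last condition, note that $v(t)>0=v(64)$ and $-dt$ is a square at each $v\in T$, by (c) and \eqref{E:T}. The points $(1,1)$ and $(0,0)$ of $E_1$ now give
\[
\langle -t,1-t\rangle\subseteq G_1\subseteq H.
\]
Take any $z\in H$. By \eqref{E:table}, we can multiply $z$ by an element of $\langle -t,1-t\rangle$ so that $w_2(z)$ and $w_3(z)$ are even. Then $z$ is a square at $w_2$ by \eqref{E:tame}, hence at all places of $B$, and hence in $K$ by Lemma~\ref{L:squares}. Thus $G_1=H=\langle -t,1-t\rangle$.

We have $1-t\in G_D\subseteq H$, so it remains to show that $-t\notin G_D$. If $-t$ were in $G_D=G(-Dt,t)$, then Lemma~\ref{L:local}(iv) would show that $Dt^2$ is a square at $w_2$. This contradicts Lemma~\ref{L:AB}.
\end{proof}

By \eqref{E:table}, the last two lemmas give $|G_1|=4$ and $|G_D|=|G_1'|=|G_D'|=2$. Lemma~\ref{L:rank} now shows that $E_1(K)$ has rank $1$ and $E_D(K)$ has rank $0$. This proves Theorem~\ref{T:true}.

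\section{Proof of Theorems~\ref{T:cor} and \ref{T:main}}

We use the following case of \cite[Proposition~13.2]{Kai}, in the form and with the numbering quoted in \cite[\S4]{Zyw25}; see also \cite[\S2]{Zyw26}.

\begin{thm}[Kai] \label{T:Kai}
Let $\Sigma$ be a finite set of places of $K$ that contains the infinite places and those dividing $2$. Fix $\epsilon>0$ and a pair $(m_v,n_v)\in K_v^2$ for each finite $v\in\Sigma$. Then there are $m,n\in\OO_{K,\Sigma}$ such that
\begin{itemize}
\item $m$, $m+n$ and $m-n$ generate three distinct nonzero prime ideals of $\OO_{K,\Sigma}$,
\item $|m-m_v|_v<\epsilon$ and $|n-n_v|_v<\epsilon$ at each finite $v\in\Sigma$,
\item $n>0$ and $|m/n-1/2|<\epsilon$ at each real place.
\end{itemize}
\end{thm}

Write $L=K(\sqrt{D})$ and choose $v_*$, $S$ and $T$ as in \S\ref{SS:technical}.

\begin{lemma} \label{L:existence}
There are $a\in K^\times$ and $t\in K-\{0,1\}$ that satisfy conditions \textup{(a)--(d)} of Theorem~\ref{T:true}.
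\end{lemma}
\begin{proof}
For a finite place $v\in S\cup T$, let $U_v$ be the set of $(a,t)\in K_v^\times\times(K_v-\{0,1\})$ that satisfy the conditions imposed at $v$ by (b) or (c). It is open because $(K_v^\times)^2$ is open. We claim that it is nonempty.

For $v\in T$, take $a$ to be a nonsquare unit and $-t$ to be the square of a uniformizer. Now let $v\in S$. For each $d\in\{1,D\}$ such that $2d$ is not a square at $v$, the kernel of $(2d,\cdot\,)_v$ is a proper subgroup of $K_v^\times$. A group is not the union of two proper subgroups, so some $s\in K_v^\times$ lies in none of these kernels. Multiply $s$ by an even power of a uniformizer so that $v(s)>v(64)$, and put $t:=1-s$. Take $a=1$ if $v\neq v_*$. If $v=v_*$, then $D$ is not a square at $v$, so we can choose $a$ with $(a,D)_v=-1$. This proves the claim.

The substitution
\[
a=2m,\qquad t=\frac{m+n}{2m}
\]
is a homeomorphism from $K_v^\times\times K_v$ to itself. Choose $(m_v,n_v)$ corresponding to a point of $U_v$, and apply Theorem~\ref{T:Kai} with $\Sigma=S\cup T$ and a sufficiently small $\epsilon<1/2$. The resulting pair $(a,t)$ lies in every $U_v$, which gives (b) and (c). Condition (a) holds since $a=2m$, $at=m+n$, $a(1-t)=m-n$ and $2\in\OO_{K,\Sigma}^\times$. At each real place we have $0<m<n$, which gives (d).
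\end{proof}

Take $a$ and $t$ as in Lemma~\ref{L:existence}. Theorem~\ref{T:true} says that $\rank E_1(K)=1$ and $\rank E_D(K)=0$. The nontrivial automorphism of $L/K$ acts on $E_1(L)\otimes\mathbb{Q}$ with eigenspaces isomorphic to $E_1(K)\otimes\mathbb{Q}$ and $E_D(K)\otimes\mathbb{Q}$. Hence $\rank E_1(L)=1$.

It remains to see that infinitely many $j$-invariants arise. At the place $w_3\notin S$ of \S\ref{S:main proof}, the element $1-t$ has valuation $1$, so $t$ and $1+3t=4-3(1-t)$ are units. By \eqref{E:j}, the $j$-invariant of $E_1$ has valuation $-2$ at $w_3$, and so it does not lie in $\OO_{K,S}$. Given any finite set $J\subseteq K$, we may choose $S$ at the outset so that $J\subseteq\OO_{K,S}$. The curve we obtain then has $j$-invariant outside $J$. This proves Theorem~\ref{T:main}. Every number field has a quadratic extension, so Theorem~\ref{T:cor} follows.

\end{document}
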